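\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\BB{\mathbb{B}}\def\WW{\mathbb{W}}
\def\cL{\mathcal{L}}\def\cA{\mathcal{A}}\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}
\def\fL{\mathfrak{L}}\def\bx{\mathbf{x}}\def\one{\mathbf{1}}
\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sD{\mathsf{D}}
\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}\def\sO{\mathsf{O}}
\def\sP{\mathsf{P}}\def\sT{\mathsf{T}}
\def\Var{\operatorname{Var}}

\begin{document}
\title{Exact arm asymptotics for infinite geodesics in the directed landscape and fluctuations of the site frequency spectrum}
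\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganguly, Schweinsberg and Shuai modelled the genealogy of a population growing in the plane by the tree of infinite upward geodesics in the directed landscape. For a sample of size $n$ from the edge of the population and fixed $k$, they proved a law of large numbers for the length of the branches with exactly $k$ sampled descendants. Their key estimate was the upper bound $Ct^{-5/3}\log^{52}t$ for the probability that three geodesics avoid one another until time $t$.

We find the exact asymptotics of this probability for every number $m$ of geodesics. It equals $(c+o(1))\,t^{-(m-1)(m+2)/6}$, where $c$ is positive and its dependence on the starting points is explicit. We deduce that the branch lengths fluctuate on the scale $n^{3/5}$, with independent $5/3$-stable limits, and that the law of large numbers holds for $k=k_n$ precisely when $k_n=o(\sqrt n)$. The main tool is a sharp bound for patterns of near touches in a Brownian line ensemble, obtained from iterated Pitman transforms.
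\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When a population spreads across the plane, the mutations found in a sample record how the ancestral lines of the sampled individuals have merged. The usual summary is the site frequency spectrum, which counts the mutations carried by exactly $k$ of $n$ individuals. If mutations arrive at a constant rate, then given the genealogy this count is Poisson, with mean proportional to the total length of the branches that have $k$ sampled descendants. We study these lengths in the model of Ganguly, Schweinsberg and Shuai \cite{gss} for populations in the KPZ universality class.

\subsection{The directed landscape and the site frequency spectrum}

Let $\cL$ be the directed landscape \cite{dov}, and let $g_x(t)$ be the position at time $t$ of the left-most infinite upward geodesic from $(x,0)$. We regard $g_x$ as the ancestral line of an individual at the edge of the population. Any two of these paths eventually meet, and they agree from then on.

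Choose $n$ independent uniform points in $[0,n]$. For $1\le k<n$, let
$$
L_{k,n}=\int_0^\infty \#\{y: g_x(t)=y\text{ for exactly $k$ sampled points }x\}\,dt .
$$
Theorem 1.1 of \cite{gss} provides a constant $C_1\in(0,\infty)$ such that, for each fixed $k$,
\begin{equation}\label{lln}
\frac{L_{k,n}}{n}\to\mu_k:=C_1\frac{\Gamma(k+1/2)}{k!}\qquad\text{in probability.}
\end{equation}
For $\bx=(x_1<\dots<x_m)$, define the \emph{$m$-arm event}
$$
\sA_t(\bx)=\{g_{x_1},\dots,g_{x_m}\text{ are disjoint on }[0,t]\}=\{g_{x_1}(t)<\dots<g_{x_m}(t)\}.
$$
The proof of \eqref{lln} rests on Theorem 1.4 of \cite{gss}, which states that
\begin{equation}\label{old}
\P(\sA_t(-1,0,1))\le Ct^{-5/3}\log^{52}t\qquad\text{for }t\ge2.
\end{equation}
The authors of \cite{gss} expected that the logarithm could be removed and that a matching lower bound holds.

\subsection{Main results}

Our first two theorems sharpen \eqref{lln}. One identifies the error term, and the other gives the full range of $k$. Below, $\kappa$ is the constant in Corollary \ref{cor:three}.

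\begin{theorem}\label{thm:stable}
Let $\nu_k=\frac{15}{4}\kappa\,\Gamma(k+3/2)/k!$. For every $K$, as $n\to\infty$,
$$
\Big(\frac{L_{k,n}-n\mu_k}{n^{3/5}}\Big)_{1\le k\le K}\Rightarrow(Z_k)_{1\le k\le K},
$$
where the $Z_k$ are independent, centered, spectrally positive stable variables with
$$
\E[e^{-zZ_k}]=\exp\big(\tfrac32\Gamma(1/3)\,\nu_k\,z^{5/3}\big),\qquad z\ge0 .
$$
\end{theorem}

Poisson noise is only of order $\sqrt n$, so the mutation counts have the same limit, multiplied by the mutation rate.

\begin{theorem}\label{thm:range}
Let $1\le k_n<n$. Then $L_{k_n,n}/(n\mu_{k_n})\to1$ in probability if and only if $k_n=o(\sqrt n)$. If $k_n/\sqrt n\to\infty$, this ratio tends to $0$ in probability.
\end{theorem}

Both proofs use our central result, the asymptotics of all arm probabilities. For continuous functions $f_1,f_2,\dots$ and $x\le y$, define the last passage value
$$
f[(x,j)\to(y,1)]=\max_{x=w_j\le\dots\le w_0=y}\ \sum_{i=1}^j\big(f_i(w_{i-1})-f_i(w_i)\big).
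$$
By the usual path-crossing argument, $f[(x,j+1)\to(y,1)]-f[(x,j)\to(y,1)]$ is nondecreasing in $y$. It vanishes at $y=x$. All Brownian motions and bridges in this paper have variance parameter $2$. For independent Brownian motions $B_1,B_2,\dots$, let
$$
\beta_j(x)=B[(0,j+1)\to(x,1)]-B[(0,j)\to(x,1)],
$$
and for $0\le x_1<\dots<x_m$ let
\begin{equation}\label{Psi}
\Psi_m(\bx)=\E\bigg[\int_{\beta_1(x_1)}^{\beta_1(x_2)}\!\cdots\int_{\beta_{m-1}(x_{m-1})}^{\beta_{m-1}(x_m)}\ \prod_{1\le i\le j<m}(h_i+\dots+h_j)\ dh_{m-1}\cdots dh_1\bigg].
\end{equation}

\begin{theorem}\label{thm:arm}
Let $m\ge2$ and $d_m=(m-1)(m+2)/2$. There are constants $\kappa_m,C\in(0,\infty)$, depending only on $m$, such that for all $0\le x_1<\dots<x_m$,
\begin{equation}\label{armlimit}
\lim_{t\to\infty}t^{d_m/3}\,\P(\sA_t(\bx))=\kappa_m\Psi_m(\bx)\in(0,\infty),
\end{equation}
and for all $r,t>0$,
\begin{equation}\label{armbound}
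\P\big(\sA_t(\bx)\text{ occurs for some }\bx\in[0,r]^m\big)\le C\,(rt^{-2/3})^{d_m/2}.
\end{equation}
\end{theorem}

For three geodesics the dependence on the starting points is elementary, which gives the sharp form of \eqref{old}.

\begin{corollary}\label{cor:three}
There is a constant $\kappa\in(0,\infty)$ such that for all $a,b>0$, as $t\to\infty$,
$$
\P(\sA_t(-a,0,b))\sim\kappa\big((a+b)^{5/2}-a^{5/2}-b^{5/2}\big)\,t^{-5/3}.
$$
\end{corollary}

The asymptotics for $m=2$ were obtained by Zhang \cite{zhang}. For $m=3$, Busani \cite{busani} proved a polynomial upper bound, and \eqref{old} is the best earlier estimate that we know. We are not aware of a matching lower bound for $m=3$, or of an earlier determination of the exponent for $m\ge4$. Two related problems for finite geodesics have different exponents. For $m$ disjoint geodesics between two intervals of length $\eps$, the probability has exponent $(m^2-1)/2$. The upper bound is due to Hammond \cite{hammond}, and the lower bound to Dauvergne and Syed \cite{ds}. Geodesic stars were studied by Dauvergne \cite{dnet}.

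We do not evaluate $\kappa_m$. Nor do we treat fluctuations for samples from the interior of the population, the setting of \cite[Theorem 1.2]{gss}.

\subsection{Understanding the exponents}

Here is a heuristic count, which for $m=3$ is the one in \cite{gss}. Rescale so that the geodesics start within $\eps=t^{-2/3}$ of each other and run for unit time. Disjointness requires $m-i$ near touches between lines $i$ and $i+1$ of an Airy line ensemble, for each $1\le i<m$. It also requires $m-1$ near ties between maxima. Each of these $d_m$ conditions has precision $\sqrt\eps$, which suggests the probability $\eps^{d_m/2}$.

A long branch with few descendants lies between two other geodesics, so its length has tail $t^{-5/3}$. The longest of $n$ such branches has length of order $n^{3/5}$, and it involves a stretch of the edge of width only $n^{2/5}$. Long branches should therefore contribute independently, as in Theorem \ref{thm:stable}. Finally, $L_{k,n}$ comes mainly from about $n/k^2$ branches of length $k^{3/2}$. This explains the threshold in Theorem \ref{thm:range}.

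\subsection{Organization of the paper}

Section \ref{sec:outline} describes the proofs, and Section \ref{sec:inputs} states the known results on which they rely. Section \ref{sec:edge} derives Corollary \ref{cor:three} and Theorems \ref{thm:stable} and \ref{thm:range} from Theorem \ref{thm:arm}. That theorem is proved in Sections \ref{sec:touch} and \ref{sec:arm}. Constants $c,C\in(0,\infty)$ may depend on $m$ and may change between occurrences.

\section{An outline of the proofs}\label{sec:outline}

\subsection{Outline of the proofs of Theorems \ref{thm:stable} and \ref{thm:range}}

We write $L_{k,n}$ as a sum of stationary heavy-tailed variables and follow the classical scheme for such sums (see \cite{davis}). The large terms converge to a Poisson process, and the small terms are controlled by their variance. Both steps require that long branches do not cluster. For distant branches this comes from spatial mixing, and for nearby ones from \eqref{armbound} with $m\ge4$. Theorem \ref{thm:range} is a second moment computation, in which scale invariance determines the intensity of branches of each size.

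\subsection{Outline of the proof of Theorem \ref{thm:arm}}

The link between disjoint geodesics and an interlacing array of near touches comes from \cite[Proposition 5.9]{dz}, and it underlies the proof of \eqref{old}. We obtain the array from the representation of the Airy sheet in \cite{ds}, which was applied there to coalescence of finite geodesics. The proof then has three steps.

First, we place the negative of the Busemann function above the Airy line ensemble as an extra line, so that near ties also become near touches. Read from left to right, the $m(m+1)/2$ near touches spell a reduced word for the longest permutation of $m+1$ letters. Each of them pins one string coordinate of the path, in the sense of Biane, Bougerol and O'Connell \cite{bbo1,bbo2}. For Brownian paths these coordinates are conditionally uniform. This gives the sharp order with no union bound over the positions of the near touches.

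Second, changing the string coordinates by a bounded amount moves the path by a bounded amount. We use this to transfer the estimate to the Airy line ensemble on $[-M,M]$ at a cost $e^{CM^2}$. A geodesic travels a distance $M$ with probability at most $Ce^{-cM^3}$, so we can sum over $M$ without a logarithmic loss.

Third, near touches of adjacent gaps are typically well separated. Their depths can then be varied freely, and the limit \eqref{Psi} appears as an integrated volume of Gelfand--Tsetlin polytopes.

\section{Results for the directed landscape}\label{sec:inputs}

\subsection{Infinite geodesics}

The following facts are collected in \cite[Section 3 and Lemma 4.1]{gss}. The law of the geodesics is invariant under spatial translations and under $(x,t)\mapsto(ax,a^{3/2}t)$. For $t>0$, the map $x\mapsto g_x(t)$ is nondecreasing and takes finitely many values on bounded sets. Also,
\begin{equation}\label{trans}
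\P\Big(\sup_{t\le1}|g_x(t)-x|\ge r\Big)\le Ce^{-cr^3}.
\end{equation}
Write $\cS(x,y)=\cL(x,0;y,1)$. There is a two-sided Brownian motion $W$, independent of $\cL$ on the time interval $[0,1]$, such that
\begin{equation}\label{argmax}
g_x(1)\text{ is the left-most maximizer of }y\mapsto\cS(x,y)+W(y).
\end{equation}

\begin{lemma}\label{lem:mix}
For $r,t>0$, the joint law of $(g_x|_{[0,t]})_{x\le0}$ and $(g_x|_{[0,t]})_{x\ge r}$ is within total variation distance $Ce^{-cr/t^{2/3}}$ of the product of its marginals.
\end{lemma}

\begin{proof}
It suffices to take $t=1$ and the sets $x\le-2r$ and $x\ge2r$. By \cite[Lemma 3.2]{hp}, there are copies $\cL^0,\cL^1,\cL^2$ of the landscape on the time interval $[0,1]$ with the following properties. The last two are independent. Outside an event of probability $Ce^{-cr}$, the copy $\cL^0$ agrees with $\cL^1$ when both spatial coordinates are below $-r$, and with $\cL^2$ when both are above $r$.

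Take two-sided Brownian motions $W^1,W^2$, independent of each other and of the landscapes. Let $W^0$ equal $W^1$ on $(-\infty,0]$ and $W^2$ on $[0,\infty)$. Each pair $(\cL^i,W^i)$ determines geodesics up to time $1$ through \eqref{argmax}. Suppose that $g_{-2r}$ stays to the left of $-r$ for both $i=0$ and $i=1$. By monotonicity so does every $g_x$ with $x\le-2r$. Its two versions then solve the same maximization problem, so they coincide. The right side is symmetric, and \eqref{trans} finishes the proof.
\end{proof}

\subsection{The parabolic Airy line ensemble}

Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble \cite{ch}. The ensemble $\bar\cA_j(y)=\cA_j(y)+y^2$ is stationary and symmetric under reflection. The Brownian Gibbs property says that, given everything else, the top $m$ lines on an interval are independent Brownian bridges conditioned to keep the ensemble ordered.

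\begin{theorem}[\cite{ds}, Theorem 1.1]\label{thm:ds}
Fix $u\in\R$. One can couple $\cS$ and $\cA$ so that, for all $x\ge0$ and $y\ge u$,
\begin{equation}\label{dtm}
\cS(x,y)=\max_{j\ge1}\{a_j(x)+G_j(y)\},
\end{equation}
with the maximum attained. Here $a_j(x)=\cA(u-\cdot)[(0,j)\to(x,1)]$, and
$$
G_j(y)=\cA_j(u)+\cA[(u,j)\to(y,1)]=\cA_1(y)-\min_{u\le w_{j-1}\le\dots\le w_1\le y}\ \sum_{i=1}^{j-1}(\cA_i-\cA_{i+1})(w_i).
$$
\end{theorem}

The statement in \cite{ds} has $u=0$. For general $u$, apply it to $\cS(x,y+u)-2u(x-y)+u^2$, which has the law of $\cS$ by shear invariance. If $\cA'$ is the resulting ensemble, take $\cA_j(y)=\cA'_j(y-u)-2uy+u^2$.

\begin{theorem}[\cite{dw}, Theorem 3.8]\label{thm:free}
Fix $m\ge1$ and $M\ge1$. There is a line ensemble $\fL$ that satisfies the Brownian Gibbs property with the constraints $\fL_i(y)>\fL_{i+1}(y)$ removed for $i\le m$ and $|y|<M$, and with all other constraints kept. It is ordered everywhere with positive probability, and conditioned on this it has the law of $\cA$.
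\end{theorem}

We also need some tail bounds. The use of log-concavity to obtain such bounds is due to Wu \cite{wu}. Her results were used in \cite{ds} to control the maximizing index in \eqref{dtm}, as we do in Lemma \ref{lem:good}.

\begin{lemma}\label{lem:tails}
Uniformly in $u\in\R$, $T,r>0$ and $j\ge1$,
\begin{align}
&\P\Big(\sup_{|y-u|\le T}|\bar\cA_j(y)-\bar\cA_j(u)|>r\Big)\le Ce^{-cr^2/T},\label{tail1}\\
&\P\Big(\cA[(u,j)\to(u+T,1)]-\cA[(u,1)\to(u+T,1)]>C\sqrt{jT}+r\Big)\le e^{-cr^2/T},\label{tail2}\\
&\P\big(\cA_1(u)-\cA_j(u)<j^{2/3}/2\big)\le Ce^{-cj}.\label{tail3}
\end{align}
Also, $\P(|\cA_j(0)|>r)\le Ce^{-cr^{3/2}}$ for $j\le m$.
\end{lemma}

\begin{proof}
The last bound is contained in \cite[Lemmas 2.1 and 2.2]{dw}. The number of points $\cA_i(0)$ above $-j^{2/3}$ has mean $2j/(3\pi)+O(1)$ \cite{sosh}. Since the points are determinantal, this number is distributed as a sum of independent Bernoulli variables. Chernoff's bound and the tail of $\cA_1(0)$ give \eqref{tail3}.

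On a bounded time interval, Dyson Brownian motion started from distinct points has a log-concave density with respect to Wiener measure. Indeed, the density is proportional to the terminal Vandermonde determinant times the indicator of non-intersection. Harg\'e's inequality \cite{harge} says that such a law, once centered, gives each convex function an expectation no larger than the centered Gaussian law does. For nonnegative continuous convex functions this passes to weak limits by Fatou's lemma, since the variance bound forces the means to converge. Hence the increments of $\bar\cA$ are dominated in this sense by independent Brownian motions.

The quantities in \eqref{tail1} and \eqref{tail2} are convex functions of these increments, because the parabola cancels in \eqref{tail2}. Their exponential moments are therefore at most the Brownian ones. Now use Gaussian concentration and the standard bound $\E B[(0,j)\to(T,1)]\le C\sqrt{jT}$.
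\end{proof}

By reflection, \eqref{tail2} also applies to $a_j(T)-a_1(T)$.

\section{Sampling from the edge of the population}\label{sec:edge}

In this section we assume Theorem \ref{thm:arm}. Note that $d_3=5$, $d_4=9$ and $d_5=14$.

\subsection{Proof of Corollary \ref{cor:three}}

Let $F(h)=\P(g_0(1)<g_h(1))$ and $p(a,b)=\P(\sA_1(-a,0,b))$. Monotonicity and inclusion--exclusion give $p(a,b)=F(a)+F(b)-F(a+b)$. By \eqref{armlimit} with $m=2$, the ratio $F(h)/h$ has a limit $\kappa'$ as $h\to0$. Telescoping as in \cite{zhang},
$$
\kappa'h-F(h)=\sum_{j\ge0}2^j\,p(2^{-j-1}h,2^{-j-1}h).
$$
By \eqref{armlimit} with $m=3$ and scaling, $p(h,h)\sim\kappa_3\Psi_3(0,1,2)h^{5/2}$ as $h\to0$. So $F(h)=\kappa'h-(\kappa+o(1))h^{5/2}$ with $\kappa=\kappa_3\Psi_3(0,1,2)/(2^{5/2}-2)$. Substituting this into $p(at^{-2/3},bt^{-2/3})$ proves the corollary.\qed

\subsection{Proof of Theorem \ref{thm:stable}}

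Let $(x_i)_{i\in\Z}$ be independent of $\cL$, with $x_0=0$ and independent standard exponential spacings. Let $\tau_i$ be the meeting time of $g_{x_i}$ and $g_{x_{i+1}}$. The sequence $(\tau_i)$ is stationary. Put
$$
\sigma_{i,k}=\min(\tau_i,\tau_{i+k}),\qquad \chi_{i,k}(t)=\one\Big\{\max_{i<l<i+k}\tau_l\le t<\sigma_{i,k}\Big\},\qquad \ell_{i,k}=\int_0^\infty\chi_{i,k}(t)\,dt,
$$
where an empty maximum is $0$. Thus $\ell_{i,k}$ is the length of the branch whose sampled descendants are $x_{i+1},\dots,x_{i+k}$. The points $nx_i/x_{n+1}$, $1\le i\le n$, form an ordered uniform sample. By scaling, jointly in $k$,
\begin{equation}\label{rep}
L_{k,n}\overset d=\Big(\frac n{x_{n+1}}\Big)^{3/2}\Big(\sum_{i=1}^{n-k-1}\ell_{i,k}+E_{k,n}\Big),\qquad 0\le E_{k,n}\le\tau_k+\tau_{n-k}.
\end{equation}
Here $E_{k,n}$ accounts for the two outermost branches, and it is tight uniformly in $k$ and $n$. The prefactor is $1+O_{\P}(n^{-1/2})$. In the rest of this subsection $k,k'\le K$, and constants may depend on $K$.

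We record two estimates. Let $Q_J=\#\{0\le l<J:\tau_l>t\}$. Averaging \eqref{armbound} over $x_J$ gives
\begin{equation}\label{count}
\P(Q_J\ge m-1)\le C(Jt^{-2/3})^{d_m/2}.
\end{equation}
Next, fix $s\ge1$, and retain only the events $\{\tau_l>s'\}$ with $s'\le s$. The collections with $l<0$ and with $l\ge i$ are then within total variation distance
\begin{equation}\label{mix}
C\,\E[e^{-cx_i/s^{2/3}}]\le Ce^{-c'i/s^{2/3}}
\end{equation}
of being independent. To see this, condition on the points and apply Lemma \ref{lem:mix}. The two conditional marginals depend on disjoint sets of spacings, so their product averages to a product.

\begin{lemma}\label{lem:long}
As $t\to\infty$, we have $\P(\sigma_{0,k}>t)\sim\nu_kt^{-5/3}$. For $t\ge1$,
\begin{equation}\label{nocluster}
\sum_{i:\ |i|\le t^{0.7},\ (i,k')\ne(0,k)}\P(\sigma_{0,k}>t,\ \sigma_{i,k'}>t)\le Ct^{-1.7}.
\end{equation}
\end{lemma}

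\begin{proof}
By \eqref{count} with $m=4$,
\begin{equation}\label{four}
0\le\P(\sigma_{0,k}>t)-\E\chi_{0,k}(t)\le Ct^{-3}.
\end{equation}
Also, $\chi_{0,k}(t)$ is the indicator of $\sA_t(x_0,x_1,x_{k+1})$ minus that of $\sA_t(x_0,x_1,x_k)$, where the second event is empty if $k=1$. Put $q_k=\E[x_k^{5/2}]=\Gamma(k+5/2)/\Gamma(k)$ and $q_0=0$. Corollary \ref{cor:three}, with \eqref{armbound} for domination, gives
$$
t^{5/3}\,\E\chi_{0,k}(t)\to\kappa(q_{k+1}-2q_k+q_{k-1})=\nu_k .
$$

For \eqref{nocluster} we may take $t$ large. Let $J=\lceil t^{0.45}\rceil$. There are boundedly many terms in which $\{0,k\}$ meets $\{i,i+k'\}$. Each involves three distinct indices, so it is $O(t^{-3})$ by \eqref{count}. Translate each of the other terms with $|i|\le J$ by $J,\dots,2J-1$. This shows that their sum is at most
$$
J^{-1}\,\E[Q_{4J}^2;\,Q_{4J}\ge4]\le J^{-1}\big(m^2\,\P(Q_{4J}\ge4)+16J^2\,\P(Q_{4J}\ge m)\big)
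$$
for any $m$. For a large fixed $m$, \eqref{count} bounds this by $CJ^{6}t^{-14/3}\le Ct^{-1.9}$.

For $J<|i|\le t^{0.7}$, lower the threshold from $t$ to $s=\min(t,|i|^{3/2}t^{-0.01})$. By \eqref{mix}, the term is at most $Cs^{-10/3}+Ce^{-ct^{0.006}}$. These bounds sum to at most $C(t^{0.7-10/3}+t^{1/30}J^{-4})\le Ct^{-1.7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $t_n=n^{3/5}$, fix $\eta>0$, and split the integral defining $\ell_{i,k}$ at $\eta t_n$. Use Lemma \ref{lem:long} for lags up to $t^{0.7}$ and \eqref{mix} for larger lags. For $t\le1$, use only \eqref{mix} with $s=1$. We get $\Var(\sum_{i=1}^n\chi_{i,k}(t))\le Cn(1+t)^{-5/3}$. By Minkowski's inequality,
\begin{equation}\label{small}
\Var\Big(\sum_{i=1}^n\int_0^{\eta t_n}\chi_{i,k}(t)\,dt\Big)^{1/2}\le C\sqrt n\,(\eta t_n)^{1/6}=C\eta^{1/6}t_n .
\end{equation}
By \eqref{four}, the rest of $\sum_{i=1}^n\ell_{i,k}$ differs from $\sum_{i=1}^n(\sigma_{i,k}-\eta t_n)^+$ by at most $Cn(\eta t_n)^{-2}=o(t_n)$ in $L^1$.

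We claim that the point processes $\{\sigma_{i,k}/t_n:1\le i\le n\}$, for $k\le K$, converge jointly on $(0,\infty]$ to independent Poisson processes with intensities $\frac53\nu_ky^{-8/3}dy$. Fix $0<y_1<\dots<y_p<y_{p+1}=\infty$, and consider the indicators of $\sigma_{i,k}/t_n\in(y_l,y_{l+1}]$. Call two of them neighbors if their indices $i$ differ by at most $t_n^{0.69}$. By the Chen--Stein theorem \cite[Theorem 2]{agg}, their total variation distance from independent Poisson variables with the same means is at most a constant times the sum of three terms.
\begin{enumerate}
\item The sum over neighbors of products of probabilities is $O(t_n^{0.69}/n)$.
\item The sum over distinct neighbors of joint probabilities is $O(nt_n^{-1.7})$, by \eqref{nocluster}.
\item Summed over all indicators, the $L^1$ distance between the mean and the conditional mean given the non-neighbors is $O(n\exp(-ct_n^{0.02}))$. This follows from \eqref{mix}, applied on both sides.
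\end{enumerate}
All three tend to zero, and Lemma \ref{lem:long} identifies the intensities. This proves the claim.

Lemma \ref{lem:long} also gives $n\E(\sigma_{0,k}/t_n-\eta)^+\to\int_\eta^\infty\nu_ky^{-5/3}dy$. So the centered sums of $(\sigma_{i,k}/t_n-\eta)^+$ converge jointly to the compensated Poisson integrals of $(y-\eta)^+$. As $\eta\to0$, these converge to independent variables $Z_k$ with
$$
\log\E[e^{-zZ_k}]=\tfrac53\nu_k\int_0^\infty(e^{-zy}-1+zy)\,y^{-8/3}dy=\tfrac32\Gamma(1/3)\nu_kz^{5/3}.
$$
Together with \eqref{small} and \eqref{rep}, this proves the theorem with centering $n\E\ell_{0,k}$. Comparison with \eqref{lln} shows that $\E\ell_{0,k}=\mu_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

The level sets of $x\mapsto g_x(t)$ form a locally finite partition of $\R$ into intervals, which becomes coarser as $t$ grows. Call a nonempty open interval $I$ a \emph{family} if it is the interior of a level set during a time interval of positive length. Write $v(I)|I|^{3/2}$ for the length of that time interval and $v'(I)|I|^{3/2}$ for its upper endpoint. The sum in \eqref{rep} is almost surely the sum of $v(I)|I|^{3/2}$ over the families $I\subset(x_1,x_n)$ that contain exactly $k$ of the points $x_i$.

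Let $\Omega_A=\{(v,v'):1/A\le v\le v'\le A\}$. Families present at the same time are disjoint. Hence, for every $s>0$ and every interval $I_0$ of length $s$,
\begin{equation}\label{few}
\#\{I:\ I\cap I_0\neq\emptyset,\ s/2\le|I|\le2s,\ (v(I),v'(I))\in\Omega_A\}\le C_A .
\end{equation}
By translation and scale invariance, the points $(\inf I,|I|,v(I),v'(I))$ therefore have intensity $dx\,s^{-2}ds\,\Lambda(dv,dv')$ for a measure $\Lambda$ that is finite on each $\Omega_A$. Assigning each family to the nearest sampled point on its left gives
$$
\E\ell_{0,k}=\int v\,d\Lambda\int_0^\infty s^{-1/2}\frac{e^{-s}s^k}{k!}\,ds .
$$
Thus $\int v\,d\Lambda=C_1$.

We also have $\Lambda(v\ge B)>0$ for every $B$. Indeed, for large $t$, Theorem \ref{thm:arm} shows that with positive probability $\sA_{2t}(0,1,2)$ occurs while $x\mapsto g_x(t)$ takes only three values on $[0,2]$. The point $1$ is almost surely interior to its level set, by \eqref{armbound} with $m=2$. On this event, its family lies in $(0,2)$ and persists throughout $[t,2t]$.

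By \eqref{lln} and passage to subsequences, we may assume that $k=k_n\to\infty$ and that $k^2/n$ converges in $[0,\infty]$. Fix $0\le a<b$. Let $X(\Omega)$ be the sum of $v(I)|I|^{3/2}$ over families with $\inf I\in[an,bn]$ and $(v(I),v'(I))\in\Omega$ that contain exactly $k$ points. Define $X'(\Omega)$ in the same way, with the further restriction $k/2\le|I|\le2k$. Both variables have mean
\begin{equation}\label{mean}
(1+o(1))\,(b-a)\,nk^{-1/2}\int_\Omega v\,d\Lambda .
\end{equation}
We claim that for $\Omega\subset\Omega_A$, with constants depending on $A$ and $b$,
\begin{equation}\label{var}
\Var X'(\Omega)\le Cnk .
\end{equation}
Given $\cL$, each summand is at most $Ck^{3/2}$, and by \eqref{few} it is independent of all but boundedly many others. So the expected conditional variance is at most $Ck^{3/2}\,\E X'(\Omega)\le Cnk$. To treat $\E[X'(\Omega)\mid\cL]$, group the families according to $\inf I$ into $O(n/k)$ blocks of length $k$. Since $e^{-s}s^k/k!\le Ck^{-1/2}$, each block contributes at most $Ck$. Its contribution is determined by the geodesics started within $3k$ of the block and run for time $Ck^{3/2}$. By Lemma \ref{lem:mix}, blocks that are $j$ apart have covariance at most $Ck^2e^{-cj}$. This proves \eqref{var}.

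Recall that $n\mu_k\sim C_1nk^{-1/2}\to\infty$. By \eqref{mean}, the families omitted from $X'(\Omega_A)$ contribute an arbitrarily small fraction of the mean when $A$ is large.

If $k^2/n\to0$, then $X'(\Omega_A)$ is concentrated, by \eqref{var}. With probability tending to one, the sum in \eqref{rep} is at least $X'(\Omega_A)$ for $[a,b]=[\eta,1-\eta]$, and at most $X((0,\infty)^2)$ for $[a,b]=[0,1+\eta]$. Letting $A\to\infty$ and $\eta\to0$ shows that $L_{k,n}/(n\mu_k)\to1$.

If $k^2/n\to\infty$, take $[a,b]=[0,2]$. A nonzero value of $X'(\Omega_A)$ is at least $ck^{3/2}$, so $\P(X'(\Omega_A)>0)\le Cn/k^2\to0$. Hence the ratio tends to $0$.

Finally, suppose that $k^2/n$ has a limit in $(0,\infty)$. Take $[a,b]=[1/3,2/3]$. Choose $B$ so that $B(k/2)^{3/2}\ge2n\mu_k$ for all large $n$, and then $A$ so that $\Omega=\Omega_A\cap\{v\ge B\}$ has positive measure. By \eqref{mean}, \eqref{var} and the Cauchy--Schwarz inequality, $\P(X'(\Omega)>0)$ is bounded away from zero. On this event $X'(\Omega)\ge2n\mu_k$, so the ratio does not tend to $1$.\qed

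\section{Near touches of Brownian paths}\label{sec:touch}

Fix $m\ge2$, and put $N=m(m+1)/2$ and $d=d_m=N-1$. Paths in this section take values in $\R^{m+1}$, with standard basis $e_0,\dots,e_m$, and $\|f\|$ is the supremum norm. For $0\le i<m$, let $D_if=f_i-f_{i+1}$ be the $i$th \emph{gap} and let $\alpha_i=e_i-e_{i+1}$. Let $s_i$ exchange coordinates $i$ and $i+1$. A path is \emph{ordered} if all its gaps are nonnegative.

A word $(i_1,\dots,i_\ell)$ is \emph{reduced} if $s_{i_1}\cdots s_{i_\ell}$ is not a product of fewer of the $s_i$. Every reduced word extends to one of length $N$, which represents the order-reversing permutation.

\subsection{Pitman transforms and string coordinates}

For a continuous path $f$ on $[0,T]$, set
$$
P_if(t)=f(t)-\Big(\min_{[0,t]}D_if\Big)\alpha_i .
$$
Fix a reduced word $(i_1,\dots,i_N)$, and write $f^{(q)}=P_{i_q}\cdots P_{i_1}f$. When $f(0)=0$, define
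$$
\zeta_q=-\min_{[0,T]}D_{i_q}f^{(q-1)},\qquad \pi=f^{(N)},\qquad \lambda=\pi(T)=f(T)+\sum_{q=1}^N\zeta_q\alpha_{i_q}.
$$
The $\zeta_q$ are the \emph{string coordinates} of $f$. Let $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$.

\begin{theorem}[\cite{bbo1}; \cite{bbo2}, Sections 3--5]\label{thm:bbo}
The following hold for paths started at $0$.
\begin{enumerate}
\item The composition of the $P_i$ along a reduced word depends only on the permutation that the word represents.
\item Among paths with a given $\pi$, the map $f\mapsto\zeta$ is a bijection onto a convex polytope $K_\lambda\subset\R^N$ of volume $c\Delta(\lambda)$. We have $0\le\zeta_q\le D_{i_q}f^{(q)}(T)$, and the inverse map is given by
$$
f^{(q-1)}(t)=f^{(q)}(t)-\min\Big\{\zeta_q,\ \min_{[t,T]}D_{i_q}f^{(q)}\Big\}\,\alpha_{i_q}.
$$
\item If $f$ is a Brownian motion, then $\lambda$ has density proportional to $\Delta(\lambda)^2e^{-|\lambda|^2/(4T)}$ on $\{\lambda_0>\dots>\lambda_m\}$. Given $\pi$, the vector $\zeta$ is uniform on $K_\lambda$.
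\end{enumerate}
\end{theorem}

Part 2 shows that $|\zeta|\le C|\lambda|$. It also shows that, for fixed $\pi$, the map $\zeta\mapsto f$ is Lipschitz in the supremum norm, with a constant depending only on $m$. For a general path $f$, we define $\zeta$, $\pi$ and $\lambda$ to be those of $f-f(0)$. Since $P_if=s_if(0)+P_i(f-f(0))$, part 1 holds for general paths too.

We say that $f$ \emph{follows} the word $(i_1,\dots,i_\ell)$ with tolerances $\eta_1\le\dots\le\eta_\ell$ if $f$ is ordered and there are times $t_1\le\dots\le t_\ell$ with $D_{i_q}f(t_q)\le\eta_q$ for each $q$. The next lemma is the key observation.

\begin{lemma}\label{lem:pin}
Suppose that $f$ follows the first $\ell$ letters of the reduced word $(i_1,\dots,i_N)$. Then
$$
\big|\zeta_q-D_{i_q}(s_{i_{q-1}}\cdots s_{i_1}f(0))\big|\le2^q\eta_q\qquad\text{for }q\le\ell .
$$
If $\ell=N$, then also $\min_iD_i\lambda\ge\min_iD_if(0)-C\eta_N$.
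\end{lemma}

\begin{proof}
We first show, by induction on $q$, that $D_{i_q}f^{(q-1)}\ge0$ for every ordered $f$ and every reduced word. The case $q=1$ is clear. For $q>1$, let $i=i_q$ and $j=i_{q-1}$. Factor $s_{i_1}\cdots s_{i_{q-1}}=\omega'\omega''$, where $\omega''$ belongs to the subgroup generated by $s_i$ and $s_j$, and $\omega'$ is the shortest element of its coset. Lengths add in this factorization, $\omega''$ is not the identity, and $\omega''s_i$ is longer than $\omega''$. So either $\omega''=s_j$, or $|i-j|=1$ and $\omega''=s_is_j$.

Let $f'$ be the transform of $f$ along a reduced word for $\omega'$. Appending either $i$ or $j$ to this word keeps it reduced, so $D_if'\ge0$ and $D_jf'\ge0$ by induction. By Theorem \ref{thm:bbo}(1), $f^{(q-1)}$ is $P_jf'$ or $P_jP_if'$. In the first case, $D_iP_jf'\ge D_if'\ge0$. In the second case, put $p(t)=\min_{[0,t]}D_if'$ and $p'(t)=\min_{[0,t]}(D_jf'+p)$. Then $p'\ge p$ because $p$ is nonincreasing, and so
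$$
D_iP_jP_if'=D_if'-2p+p'\ge D_if'-p\ge0 .
$$
This completes the induction.

The functions $p_q(t)=\min_{[0,t]}D_{i_q}f^{(q-1)}$ are therefore nonnegative and nonincreasing. Since $f^{(q-1)}=f-\sum_{l<q}p_l\alpha_{i_l}$, we get $p_q(t_q)\le\eta_q+\sum_{l<q}p_l(t_l)$. Hence $0\le p_q(T)\le2^q\eta_q$. The first claim follows from $\zeta_q=D_{i_q}f^{(q-1)}(0)-p_q(T)$. For the second claim, note that
$$
\lambda=f(T)-(f_m(0),\dots,f_0(0))-\sum_qp_q(T)\alpha_{i_q}
$$
and that $f(T)$ has nonnegative gaps.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $f$ be a Brownian motion on $[0,T]$ started at $x$. For any reduced word of length $\ell\ge0$ and any tolerances,
$$
\P\big(f\text{ follows the word},\ f(T)\in dy\big)\le C\,\eta_1\cdots\eta_\ell\,T^{-(m+1+\ell)/2}e^{-c|y-x|^2/T}dy .
$$
\end{corollary}

\begin{proof}
By scaling, take $T=1$, and extend the word to length $N$. By Theorem \ref{thm:bbo}, $(\zeta,\lambda)$ has density $c\Delta(\lambda)e^{-|\lambda|^2/4}\one\{\zeta\in K_\lambda\}$. The change of variables to $(\zeta,f(1)-x)$ has Jacobian $1$, and $|\zeta|+|f(1)-x|\le C|\lambda|$. So $(\zeta,f(1))$ has density at most $Ce^{-c|\zeta|^2-c|y-x|^2}$. Integrate over the values of $\zeta$ allowed by Lemma \ref{lem:pin}.
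\end{proof}

\subsection{Interlacing arrays}

An \emph{interlacing array} is a collection of real numbers $(w_{i,j})_{0\le i<j\le m}$ such that
\begin{equation}\label{interlace}
w_{i-1,j-1}\le w_{i,j}\le w_{i-1,j}\qquad\text{for }1\le i<j\le m .
\end{equation}
List its $N$ entries in increasing order, breaking ties consistently with \eqref{interlace}, and record their row indices $i$. The relative order of entries in equal or adjacent rows is fixed by \eqref{interlace}. So the resulting word differs from
$$
(0)(1,0)(2,1,0)\cdots(m-1,\dots,0)
$$
only by exchanges of commuting letters, and it is reduced.

For an integer $M\ge2$, let $\sT_\delta$ be the set of paths $f$ that are ordered on $[-M,M]$ and have an interlacing array in $[-M+1,M-1]$ with $D_if(w_{i,j})\le\delta$ for all $i,j$. On $[-M,M]$, such a path follows one of finitely many reduced words of length $N$, with all tolerances equal to $\delta$.

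\begin{proposition}\label{prop:bridge}
There is a constant $C$, depending only on $m$, with the following property. Let $\BB$ be the law of $m+1$ independent Brownian bridges on $[-M-1,M+1]$ with arbitrary endpoints. Let $r\ge1$, and let $A\subset\sT_\delta\cap\{\|f\|\le r\}$ be a Borel set. Let $A^\uparrow$ consist of all $f+\psi$, where $f\in A$ and $\psi$ is continuous, vanishes at both ends, and satisfies $C\ge\psi_0\ge\dots\ge\psi_m\ge0$. Then
$$
\BB(A)\le\delta^Ne^{Cr}\,\BB(A^\uparrow).
$$
\end{proposition}

\begin{proof}
All sets below are analytic, and hence measurable. Since $A\subset A^\uparrow$, we may assume that $\delta$ is small. We may also assume that all paths in $A$ follow the same word. Let $\mathbf v=(m+1,m,\dots,1)$. Let $\chi_1$ be the tent function of height $1$ on $[-M-1,-M+1]$. Let $\chi_2$ equal $1$ on $[-M,M]$ and decrease linearly to $0$ at $\pm(M+1)$. By the Cameron--Martin formula, translation by a fixed multiple of $\mathbf v\chi_1$ or $\mathbf v\chi_2$ changes the measure of a subset of $\{\|f\|\le Cr\}$ by a factor of at most $e^{C'r}$.

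\emph{Step 1.} Let $A_1=A+\mathbf v\chi_1$, so that $\BB(A)\le e^{Cr}\BB(A_1)$. Paths in $A_1$ still follow the word, and all their gaps at $-M$ are at least $1$.

\emph{Step 2.} Take $\pi$, $\lambda$ and $\zeta$ from the restriction of $f$ to $[-M,M]$. Condition on $\pi$, on $f|_{[-M-1,-M]}$, and on the difference between $f|_{[M,M+1]}$ and its linear interpolation. The path is then a function of $\zeta$. By Theorem \ref{thm:bbo}(3), the conditional density of $\zeta$ on $K_\lambda$ is proportional to
\begin{equation}\label{weight}
\exp\big(-|f(M+1)-f(M)|^2/4\big),\qquad\text{where } f(M)=f(-M)+\lambda-\textstyle\sum_q\zeta_q\alpha_{i_q}.
\end{equation}
Suppose that some $\zeta^*\in K_\lambda$ gives a path in $A_1$. By Lemma \ref{lem:pin}, all such values lie within $C\delta$ of $\zeta^*$, and all gaps of $\lambda$ are at least $1/2$. Thus $K_\lambda$ has volume at least $c$. Its diameter is at most $C|\lambda|\le Cr$. By convexity, the part of $K_\lambda$ within distance $1$ of $\zeta^*$ has volume at least $cr^{-N}$. On this part the weight \eqref{weight} varies by a factor of at most $e^{Cr}$. By the Lipschitz property, the corresponding paths belong to
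$$
A_2=\{g:\text{ there is }f\in A_1\text{ with }|g_i-f_i|\le C_0\chi_2\text{ for all }i\},
$$
where $C_0$ depends only on $m$. Averaging over the conditioning gives $\BB(A_1)\le\delta^Ne^{Cr}\BB(A_2)$.

\emph{Step 3.} We have $A_2+2C_0\mathbf v\chi_2\subset A^\uparrow$, so $\BB(A_2)\le e^{Cr}\BB(A^\uparrow)$.
\end{proof}

We next show that near touches of adjacent gaps stay apart. Let $\WW$ be Wiener measure on $[-M,M]$ with the starting point distributed according to Lebesgue measure. Let $\sC_{\delta,\theta}$ be the set of paths such that $D_if(z)\le\delta$ and $D_{i+1}f(z')\le\delta$ for some $i\le m-2$ and some $z,z'\in[-M+1,M-1]$ with $|z-z'|\le\theta$.

\begin{proposition}\label{prop:sep}
For fixed $M$ and $r$,
$$
\lim_{\theta\to0}\ \limsup_{\delta\to0}\ \delta^{-N}\,\WW\big(\sT_\delta\cap\sC_{\delta,\theta}\cap\{\|f\|\le r\}\big)=0 .
$$
\end{proposition}

\begin{proof}
Constants may depend on $M$ and $r$. Restrict to paths with $\|f\|\le r$ that follow one fixed word, and take $\theta$ to be a power of $1/2$.

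For $[s,t]\subset[-M+1,M-1]$, cut the path at $s$ and $t$. The word splits into three reduced words in one of boundedly many ways, and the two outer time intervals have length at least $1$. By Corollary \ref{cor:kernel} and the Markov property, the paths with $|f(t)-f(s)|>(t-s)^{2/5}$ have measure at most
$$
C\delta^N(t-s)^{-C}\exp\big(-c(t-s)^{-1/5}\big).
$$
Sum this over the dyadic intervals of length at most $\theta$. The total is $\delta^N$ times a quantity that vanishes as $\theta\to0$. By chaining, each remaining path oscillates by at most $C\theta^{2/5}$ on subintervals of $[-M+1,M-1]$ of length $2\theta$. Suppose that such a path is in $\sC_{\delta,\theta}$ and that $\delta\le\theta^{2/5}$. Then for some $i$ and some $z\in\theta\Z\cap[-M+1,M-1]$,
\begin{equation}\label{triple}
0\le D_if(z),\ D_{i+1}f(z)\le\eta:=C\theta^{2/5}.
\end{equation}

Cut the word at $z$ into $\mathbf i'$ and $\mathbf i''$. At least one of $(\mathbf i',i)$ and $(i,\mathbf i'')$ is reduced. Otherwise $\mathbf i'$ could be rewritten to end in $i$ and $\mathbf i''$ to begin with $i$, and the whole word could be shortened. So one of the two pieces of the path, read towards $z$, follows a reduced word with an extra last letter of tolerance $\eta$.

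Apply Corollary \ref{cor:kernel} to both pieces, using the reversibility of $\WW$ for the right one. The allowed values of $f(z)$ have volume $O(\eta^2)$, so the paths satisfying \eqref{triple} have measure at most $C\delta^N\eta^3$. The sum over $i$ and $z$ is at most $C\delta^N\theta^{1/5}$.
\end{proof}

\section{The $m$-arm event}\label{sec:arm}

We now prove Theorem \ref{thm:arm}. The function $\Psi_m$ is finite and homogeneous of degree $d/2$. To see that it is positive, let $f_1=0$, and let $f_{j+1}$ rise linearly by $j$ on $[x_j,x_{j+1}]$ and be constant elsewhere. With $f$ in place of $B$, we have $\beta_j(x_j)=0$ and $\beta_j(x_{j+1})=1$. Every uniform neighborhood of $f$ has positive Wiener measure, so $\Psi_m(\bx)>0$.

By scaling we may assume that $0\le x_1<\dots<x_m\le1$. Let $\eps=t^{-2/3}$ be small. Write $\sA=\sA_1(\eps\bx)$, and let $\hat\sA$ be the union of these events over $\bx\in[0,1]^m$. We must prove that
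\begin{equation}\label{goal}
\P(\hat\sA)\le C\eps^{d/2},\qquad \eps^{-d/2}\P(\sA)\to\kappa_m\Psi_m(\bx).
\end{equation}
For an integer $M\ge2$, let $Y^M(x)$ be the left-most maximizer of $\cS(x,\cdot)+W$ on $[-M,M]$. For fixed $x$ the maximizer is almost surely unique, because $W$ is an independent Brownian motion. Set
$$
\sA^M=\{-M+1\le Y^M(\eps x_1)<\dots<Y^M(\eps x_m)\le M-1\},
$$
and let $\hat\sA^M$ be the union of these events over $\bx$. Until Section \ref{sec:limit}, constants do not depend on $M$.

\subsection{Chains in the line ensemble}

Apply Theorem \ref{thm:ds} with $u=-M-2$, keeping $W$ independent of $(\cS,\cA)$. Add a constant to $W$ so that $W(u)=0$. Put $X=(-W,\cA_1,\dots,\cA_m)$. Write $D_0=-W-\cA_1$ and $D_i=\cA_i-\cA_{i+1}$ for all $i\ge1$.

A \emph{$j$-chain} is a sequence $u\le w_{j-1}\le\dots\le w_0$ with $w_0\in[-M,M]$, and its \emph{cost} is $\sum_{i<j}D_i(w_i)$. Let $H_j$ be the least cost, so that $H_1\le H_2\le\cdots$. Brownian last passage maximizers are almost surely unique, and their jump times have no atoms in the interior of their range. By local absolute continuity, the same holds for the optimal $j$-chain. Denote it by $(w_{i,j})_{0\le i<j}$, and put $Y_j=w_{0,j}$.

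Call $j$ \emph{active} at $x$ if it maximizes $a_j(x)-H_j$. By \eqref{dtm}, the maximizers of $\cS(x,\cdot)+W$ on $[-M,M]$ are exactly the $Y_j$ with $j$ active at $x$. Finally, define the event
$$
\sP_\delta=\{X-H_1e_0\in\sT_\delta\}.
$$

\begin{lemma}\label{lem:chains}
We have $Y_1\le Y_2\le\cdots$. If $-M+1\le Y_{j_1}<\dots<Y_{j_m}\le M-1$ and $H_{j_m}-H_1\le\delta$, then $\sP_\delta$ occurs, with the array $(w_{i,j_l})_{0\le i<l\le m}$.
\end{lemma}

\begin{proof}
Say that the optimal $j$-chain occupies $[w_{i,j},w_{i-1,j}]$ on line $i$, for $1\le i\le j$, where $w_{j,j}=u$. Let $j<j'$. If the two chains share a point on some line, then their continuations solve the same problem, and uniqueness gives $Y_j=Y_{j'}$. Otherwise their intervals are disjoint on every line. The $j$-chain is on the left on line $j$, where it occupies $u$. If it is on the left on line $i$, then $w_{i-1,j}<w_{i,j'}\le w_{i-1,j'}$, so it is also on the left on line $i-1$. Thus these inequalities hold for all $1\le i\le j$, and $Y_j<Y_{j'}$.

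This proves the monotonicity and \eqref{interlace}, and the array lies in $[Y_{j_1},Y_{j_m}]$. The numbers $D_0(w_{0,j})-H_1$ and $D_i(w_{i,j})$, $1\le i<j$, are nonnegative with sum $H_j-H_1$. So each of them is at most $\delta$ when $j\le j_m$.
\end{proof}

Define
$$
R=1+\sup_{|y|\le M+3}|X(y)|,\qquad V=\min_{M-2\le|y|\le M+1}D_0(y)-D_0(0).
$$
Lemma \ref{lem:tails} gives $\P(R>r)\le Ce^{-cr^{3/2}}$ for $r\ge CM^2$. Also, $D_0(y)=y^2-W(y)-\bar\cA_1(y)$. So for every fixed $p>0$,
\begin{equation}\label{RV}
\E[e^{pR}]\le e^{C_pM^2},\qquad \P(V\le p)\le C_pe^{-cM^3}.
\end{equation}
Let $\cF$ be generated by $X$ outside $(-M-1,M+1)$ and by the lines $\cA_j$ with $j>m$.

\begin{proposition}\label{prop:airy}
For every $\cF$-measurable $\delta\in(0,1]$, every $v\in(0,\infty]$ and every $r\ge0$,
$$
\P(\sP_\delta,\ V\le v,\ R\ge r\mid\cF)\le C\delta^d\,\E\big[e^{CR};\ V\le v+C,\ R\ge r-C\mid\cF\big].
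$$
\end{proposition}

\begin{proof}
Fix $z\in\R$ and an integer $n\ge1$. Given $\cF$, the path $X+ze_0$ on $[-M-1,M+1]$ has a bridge law $\BB$ conditioned on $f_1>\dots>f_m>\cA_{m+1}$. Let $A$ consist of the paths in $\sT_{2\delta}$ that satisfy this constraint and give $V\le v$ and $n\le R<n+1$. This set is empty unless $|z|\le Cn$. Paths in $A^\uparrow$ still satisfy the constraint, and they give $V\le v+C$ and $|R-n|\le C$. Apply Proposition \ref{prop:bridge}, and divide both sides by the probability of the constraint. We obtain
\begin{align*}
&\P(X+ze_0\in\sT_{2\delta},\ V\le v,\ n\le R<n+1\mid\cF)\\
&\qquad\le\delta^Ne^{Cn}\,\P(V\le v+C,\ |R-n|\le C\mid\cF).
\end{align*}
On $\sP_\delta$, we have $X+ze_0\in\sT_{2\delta}$ for all $z\in[-H_1,-H_1+\delta]$. Integrate over $|z|\le Cn$, divide by $\delta$, and sum over $n\ge r-1$.
\end{proof}

\subsection{Reduction to the top $m$ lines}

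Let $b_j=a_{j+1}-a_j$ and $\xi=a_m(\eps)-a_1(\eps)=\sum_{j<m}b_j(\eps)$. The variable $\xi$ is $\cF$-measurable, and \eqref{tail2} gives $\E[\xi^p]\le C_p\eps^{p/2}$ for all $p>0$. Put
$$
\eta=\eps^{1/2-1/(4N)},\qquad M_\eps=\lceil\log^{2/5}(1/\eps)\rceil .
$$

\begin{lemma}\label{lem:good}
For $2\le M\le M_\eps$, there is an event $\sG$ with $\P(\sG^c)\le C\eps^{d/2+1/5}$ on which $\xi\le\eta$ and the following hold for all $x\in[0,\eps]$.
\begin{enumerate}
\item If $j$ attains the maximum in \eqref{dtm} for some $y\in[u,M+1]$, then $a_j(x)-a_1(x)\le\eta$. In particular, $H_j-H_1\le\eta$ for every $j$ active at $x$.
\item If $\sP_\eta$ occurs, then no $j>m$ is active at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j$ attains the maximum, then $(a_j-a_1)(x)+(G_j-G_1)(y)\ge0$. Both differences are nondecreasing, so this also holds at $(x,y)=(1,M+1)$. Thus $\cA_1(u)-\cA_j(u)$ is at most the sum of two quantities of the form in \eqref{tail2}, with $T=1$ and $T=2M+3$. For $j\ge J=\lceil\eps^{-1/(4N)}\rceil$, this has probability at most $Ce^{-cj}$, by \eqref{tail2} and \eqref{tail3}. Also, \eqref{tail2} gives $\P(a_J(\eps)-a_1(\eps)>\eta)\le e^{-c\eta^2/\eps}$. So part 1 and the bound $\xi\le\eta$ fail with probability smaller than every power of $\eps$.

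Given part 1, an active index $j>m$ forces $\min_{[u,M]}D_m\le\eta$. Let $\chi$ equal $1$ on $[-M-2,M+2]$ and decrease linearly to $0$ at $\pm(M+3)$. For integers $0\le l\le1/\eta$, add $2l\eta\chi$ to each of $\cA_1,\dots,\cA_m$. This preserves the ordering and the event $\sP_\eta$. It raises $\min_{[u,M]}D_m$ by $2l\eta$, so the images of $\{\min_{[u,M]}D_m\le\eta\}$ for different $l$ are disjoint. The Gibbs property and the Cameron--Martin formula give
$$
\P\Big(\sP_\eta,\ \min_{[u,M]}D_m\le\eta,\ R\le r\Big)\le\eta e^{Cr}\,\P(\sP_\eta)\le\eta^Ne^{Cr+CM^2},
$$
where the last step uses Proposition \ref{prop:airy} and \eqref{RV}. Take $r=\log^{9/10}(1/\eps)$. The right side is then $\eps^{d/2+1/4-o(1)}$, and $\P(R>r)$ is smaller than every power of $\eps$.
\end{proof}

Let $\sB$ be the event that $-M+1\le Y_1<\dots<Y_m\le M-1$ and
\begin{equation}\label{box}
b_j(\eps x_j)\le H_{j+1}-H_j\le b_j(\eps x_{j+1})\qquad\text{for }1\le j<m .
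\end{equation}
On $\sB$ we have $H_m-H_1\le\xi$. So $\sB\subset\sP_\xi$, by Lemma \ref{lem:chains}.

\begin{lemma}\label{lem:equiv}
Up to null sets, $\sA^M\cap\sG=\sB\cap\sG$ and $\hat\sA^M\cap\sG\subset\sP_\xi$.
\end{lemma}

\begin{proof}
On $\sA^M\cap\sG$, write $Y^M(\eps x_l)=Y_{j_l}$ with $j_l$ active at $\eps x_l$. By Lemmas \ref{lem:chains} and \ref{lem:good}(1), we have $j_1<\dots<j_m$, and $\sP_\eta$ occurs. Lemma \ref{lem:good}(2) then forces $j_l=l$. Comparing the index $l$ with $l\pm1$ gives \eqref{box}. This argument applies to all $\bx$ at once, so it also proves the second assertion.

Conversely, on $\sB\cap\sG$ the event $\sP_\eta$ occurs, so active indices are at most $m$. Each $b_j$ is nondecreasing. Hence \eqref{box} shows that $j\mapsto a_j(\eps x_l)-H_j$ is nondecreasing on $\{1,\dots,l\}$ and nonincreasing on $\{l,\dots,m\}$. So $l$ is active at $\eps x_l$, and the unique maximizer $Y^M(\eps x_l)$ equals $Y_l$.
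\end{proof}

\begin{proposition}\label{prop:cutoff}
We have $\P(\hat\sA)\le C\eps^{d/2}$. For each $M\ge2$,
$$
\limsup_{\eps\to0}\ \eps^{-d/2}\,\P(\sA\,\triangle\,\sA^M)\le Ce^{-cM^3}.
$$
\end{proposition}

\begin{proof}
Let $\sF^M$ be the event that $\cS(x,y)+W(y)\ge\cS(x,0)+W(0)$ for some $x\in[0,\eps]$ and some $y$ with $M-2\le|y|\le M+1$. On $\sG$, we have
$$
0\le\cS(x,y)-a_1(x)-\cA_1(y)\le\eta\qquad\text{for }x\in[0,\eps],\ |y|\le M+1 .
$$
So $\sF^M\cap\sG\subset\{V\le1\}$. Apply Lemma \ref{lem:equiv}, Proposition \ref{prop:airy} with $\delta=\min(\xi,1)$, H\"older's inequality and \eqref{RV}. For $M\le M_\eps$, we get
\begin{equation}\label{shell}
\P(\hat\sA^M\cap\sF^M)\le C\,\E[\xi^de^{CR};V\le C]+\P(\sG^c)\le C\eps^{d/2}\big(e^{-cM^3}+\eps^{1/5}\big).
\end{equation}
The event on the left depends only on $\cS$ and $W$. It therefore does not matter that the coupling with $\cA$ changes with $M$.

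If $|Y^{M+1}(x)|\le M-1$ for all $x\in[0,\eps]$, then $Y^M=Y^{M+1}$ on $[0,\eps]$. Otherwise both $\sF^M$ and $\sF^{M+1}$ occur. Therefore both $\sA^M\triangle\sA^{M+1}$ and $\hat\sA^M\triangle\hat\sA^{M+1}$ are contained in
$$
(\hat\sA^M\cap\sF^M)\cup(\hat\sA^{M+1}\cap\sF^{M+1}).
$$
By \eqref{trans} and \eqref{argmax}, we have $\sA=\sA^{M_\eps}$ and $\hat\sA=\hat\sA^{M_\eps}$ outside an event of probability $o(\eps^{d/2})$. The event $\sF^2$ always occurs. Both claims now follow by summing \eqref{shell}.
\end{proof}

\subsection{The limit in a bounded window}\label{sec:limit}

Fix $M$. From here on, constants may depend on it. A \emph{frame} is a collection $\cI=(I_{i,j})_{0\le i<j\le m}$ of nondegenerate closed intervals in $[-M+1,M-1]$ such that, for $1\le i<j$, the intervals $I_{i-1,j-1}$, $I_{i,j}$, $I_{i-1,j}$ are disjoint and appear in this order. Let $\sD_\cI$ be the event that the optimal chains satisfy $w_{i,j}\in I_{i,j}$ for all $0\le i<j\le m$.

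For $K>0$, let $\Phi_K(\beta)$ be the integral in \eqref{Psi} multiplied by $\one\{\sum_{j<m}\beta_j(1)\le K\}$. It is a bounded function of $\beta$, and $\E\Phi_K(\beta)\uparrow\Psi_m(\bx)$ as $K\to\infty$.

\begin{lemma}\label{lem:frame}
For each frame there is a constant $c_{\cI,M}<\infty$, not depending on $\bx$ or $K$, such that
$$
\eps^{-d/2}\,\P\big(\sB\cap\sD_\cI\cap\{\xi\le K\sqrt\eps\}\big)\to c_{\cI,M}\,\E\Phi_K(\beta).
$$
For a fixed frame in $[-1,1]$, we have $\inf_{M\ge2}c_{\cI,M}>0$.
\end{lemma}

\begin{proof}
Let $M_0\le M$ be the least integer such that the frame lies in $[-M_0+1,M_0-1]$. Replace $\cA$ by the ensemble $\fL$ of Theorem \ref{thm:free} for the interval $(-M_0,M_0)$. We keep all other notation and write $\P_*$ for the new law. If $\sO$ is the event that $\fL$ is ordered, then $\P=\P_*(\cdot\mid\sO)$.

\emph{Step 1: the depths have a conditional density.} Put $\tilde D_0=D_0-\min_{I_{0,1}}D_0$ and $\tilde D_i=D_i$ for $i\ge1$. Let $\gamma_{i,j}=\min_{I_{i,j}}\tilde D_i$. Then $\gamma_{0,1}=0$, and the other entries form a vector $\gamma\in\R^d$.

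Choose piecewise linear functions $\phi_{i,j}$ with values in $[0,1]$, supported in $(-M_0,M_0)$ and equal to $1$ near $I_{i,j}$. Choose them so that functions in the same row have disjoint supports. Adding $\psi_{i,j}=\phi_{i,j}\,(e_0+\dots+e_i)$ to $X$ changes only the $i$th gap. For $(i,j)\ne(0,1)$, it raises $\gamma_{i,j}$ by $1$ and leaves the other entries fixed. Put
$$
X^\circ=X-\sum\gamma_{i,j}\psi_{i,j},\qquad \cG=\sigma(X^\circ,\fL_{m+1},\fL_{m+2},\dots).
$$

Given the rest of the configuration, $X$ on $[-M_0,M_0]$ consists of independent bridges. Projecting in the Cameron--Martin space, write $X=X^\perp+\sum_{(i,j)\ne(0,1)}\gamma'_{i,j}\psi_{i,j}$, where $\gamma'$ is Gaussian and independent of $X^\perp$. Then $\gamma-\gamma'$ is a function of $X^\perp$, and $X^\perp$ and $X^\circ$ determine each other. So, given $\cG$, the vector $\gamma$ is Gaussian with a deterministic nondegenerate covariance. Its conditional density $\rho$ is positive, continuous, and bounded by a deterministic constant. The functions $b_j$ and the event $\sO'=\{\fL_m>\fL_{m+1}\}$ are $\cG$-measurable.

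\emph{Step 2: there are no other touches.} The function $D_i^\circ=\tilde D_i-\sum_j\gamma_{i,j}\phi_{i,j}$ is $\cG$-measurable and has minimum $0$ on each $I_{i,j}$. Let $U$ be the infimum of $D^\circ_i(y)$ over $0\le i<m$ and $y\notin\bigcup_jI_{i,j}$. Here $y$ ranges over $[-M,M]$ if $i=0$ and over $[u,M]$ otherwise.

We claim that $U\ne0$ almost surely. The minimum on $I_{i,j}$ is almost surely not attained at an endpoint. So $U=0$ would force $\min_{I'}D_i^\circ=0$ for some $i$ and some closed rational interval $I'$ disjoint from $\bigcup_jI_{i,j}$. If $i\ge1$, we can take $I'\subset(-M_0,M_0)$, because $D_i^\circ=D_i>0$ elsewhere. Let $\phi$ equal $1$ on $I'$ and vanish outside a small neighborhood of it. Adding $z\phi\,(e_0+\dots+e_i)$ to $X$ preserves $\gamma$ and raises $\min_{I'}D_i^\circ$ by $z$. As in Step 1, this minimum has a density, and the claim follows.

\emph{Step 3: the event as a condition on $\gamma$.} On $\sO\cap\sB\cap\sD_\cI\cap\{\xi\le K\sqrt\eps\}$, we have $\gamma\in[0,K\sqrt\eps]^d$. So the conditional probability of this event given $\cG$ is at most $C(K\sqrt\eps)^d$.

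Now fix the $\cG$-measurable data, and let $|\gamma|$ be small compared with $|U|$. If $\sO'$ fails or $U<0$, then either $\sO$ fails or $Y_1\notin I_{0,1}$. Suppose that $\sO'$ holds and $U>0$, and let $\Gamma_{i,j}=\gamma_{0,j}+\dots+\gamma_{i,j}$. Then $\sO$ holds exactly when $\Gamma_{i,j}$ is strictly increasing in $i$.

For $j\le m$, an optimal $j$-chain uses only the intervals of the frame. Indeed, measured with $\tilde D_i$, any other chain costs at least $U-C|\gamma|$, while some chain in the frame costs at most $C|\gamma|$. The intervals $I_{i,j_i}$, $0\le i<j$, support a chain exactly when $j\le j_{j-1}\le\dots\le j_0$. The least cost of such a chain is $\sum_i\gamma_{i,j_i}$. The event $\sD_\cI$ says that for every $j$ the constant choice $j_i=j$ is optimal.

Comparing this choice with the one that uses column $j+1$ in rows $0,\dots,i$ shows that $\sD_\cI$ requires $\Gamma_{i,j}\le\Gamma_{i,j+1}$. Conversely, suppose that all these inequalities are strict. Induction on $i$ gives $\sum_{l\le i}\gamma_{l,j_l}\ge\Gamma_{i,j_i}$, with equality only if $j_0=\dots=j_i$. So the constant choice is the unique optimum.

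Thus, apart from a null set of $\gamma$, the event $\sO\cap\sD_\cI$ occurs exactly when $\Gamma_{i,j}$ increases in both indices. In that case $\Gamma_{j-1,j}=H_j-H_1$. Such arrays are the Gelfand--Tsetlin patterns with top row $(\Gamma_{j-1,j})_{1\le j\le m}$. If the top row has increments $h_1,\dots,h_{m-1}$, these patterns have volume
$$
c_0\prod_{1\le i\le j<m}(h_i+\dots+h_j),\qquad c_0=\prod_{l=1}^{m-1}\frac1{l!}.
$$
The map $\gamma\mapsto\Gamma$ has Jacobian $1$, and \eqref{box} prescribes the range of each $h_j$. Let $b^\eps_j(x)=\eps^{-1/2}b_j(\eps x)$ and $\Xi=\rho(0)\one\{U>0\}\one_{\sO'}$. Bounded convergence gives
$$
\eps^{-d/2}\,\P_*\big(\sO\cap\sB\cap\sD_\cI\cap\{\xi\le K\sqrt\eps\}\big)=c_0\,\E_*[\Xi\,\Phi_K(b^\eps)]+o(1).
$$

\emph{Step 4: factorization.} By the Gibbs property, the law of $(\fL_i(u-\cdot)-\fL_i(u))_{i\le m}$ on $[0,1]$ is absolutely continuous with respect to Wiener measure. So $\E_*[\Xi\,\Phi_K(b^\eps)]=\E[\Xi'\,\Phi_K(\beta^\eps)]$, where $\beta^\eps_j(x)=\eps^{-1/2}\beta_j(\eps x)$ and $\Xi'$ is an integrable function of $B$ with mean $\E_*\Xi$. The variable $\Phi_K(\beta^\eps)$ is bounded, depends only on $B|_{[0,\eps]}$, and has the law of $\Phi_K(\beta)$. By Blumenthal's zero--one law and backward martingale convergence, $\E[\Xi'\mid B|_{[0,\eps]}]\to\E_*\Xi$ in $L^1$. This proves the limit, with $c_{\cI,M}=c_0\,\E_*\Xi/\P_*(\sO)$.

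\emph{Step 5: positivity.} In this formula only $U$ depends on $M$. Consider the following conditions.
\begin{itemize}
\item The event $\sO$ holds.
\item For $1\le i<m$, we have $\gamma_{i,j}<1$, and $D_i>2$ on the part of the support of $\phi_{i,j}$ outside $I_{i,j}$.
\item We have $|\gamma_{0,j}|<1$ for all $j$, and $\tilde D_0>2$ on $\R\setminus\bigcup_jI_{0,j}$.
\end{itemize}
The first two hold together with positive probability, by the Gibbs property and the full support of Brownian bridges. Given the ensemble, the third has positive probability over $W$, since $\cA_1(y)\le-y^2/2$ for all large $|y|$. When all three hold, $U>0$ for every $M$. Since $\rho(0)>0$, the constants $c_{\cI,M}$ are bounded below.
\end{proof}

\begin{proposition}\label{prop:window}
There are finite constants $c_M$, not depending on $\bx$, such that $\inf_Mc_M>0$ and $\eps^{-d/2}\P(\sA^M)\to c_M\Psi_m(\bx)$.
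\end{proposition}

\begin{proof}
By Lemmas \ref{lem:good} and \ref{lem:equiv}, we may replace $\sA^M$ by $\sB$. Let $\theta$ be a power of $1/2$, and consider the frames made of intervals $[l\theta,(l+1)\theta]$ with $l\in\Z$. The corresponding events $\sD_\cI$ are almost surely disjoint. Let $c_{M,\theta}$ be the sum of their constants $c_{\cI,M}$.

Put $\delta=K\sqrt\eps$. Suppose that $\sB\cap\{\xi\le\delta\}$ occurs but none of these $\sD_\cI$ does. Then two entries of $(w_{i,j})$ in adjacent rows are within $2\theta$ of each other, so
$$
X-H_1e_0\in\sT_\delta\cap\sC_{\delta,2\theta}.
$$
By Proposition \ref{prop:airy}, the part of this event with $R\ge r$ has probability at most $\delta^d$ times a quantity that vanishes as $r\to\infty$.

For the part with $R<r$, apply Theorem \ref{thm:free} on $(-M-1,M+1)$. A bridge on this interval has a joint density at $\pm M$ that is bounded uniformly in its endpoints. Hence, on any bounded set of paths on $[-M,M]$, the measure $\int\P(X+ze_0\in\cdot)\,dz$ is at most a constant times $\WW$. Integrating over $z$ as in Proposition \ref{prop:airy}, this part has probability at most
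$$
C_r\,\delta^{-1}\,\WW\big(\sT_{2\delta}\cap\sC_{2\delta,2\theta}\cap\{\|f\|\le Cr\}\big).
$$
Proposition \ref{prop:sep} and Lemma \ref{lem:frame} now give
$$
\lim_{\theta\to0}\ \limsup_{\eps\to0}\ \big|\eps^{-d/2}\,\P(\sB,\ \xi\le K\sqrt\eps)-c_{M,\theta}\,\E\Phi_K(\beta)\big|=0 .
$$
Since $\E\Phi_K(\beta)>0$ for large $K$, the constants $c_{M,\theta}$ have a finite limit $c_M$. Moreover,
$$
\eps^{-d/2}\P(\sB,\ \xi\le K\sqrt\eps)\to c_M\,\E\Phi_K(\beta).
$$
This shows that $c_M\ge c_{\cI,M}$ for every frame, so $\inf_Mc_M>0$.

Finally, Proposition \ref{prop:airy} and the moment bounds on $\xi$ give
$$
\P(\sB,\ \xi>K\sqrt\eps)\le\P(\xi>1)+C\,\E[\xi^de^{CR};\ \xi>K\sqrt\eps]\le\big(o(1)+C/K\big)\eps^{d/2}.
$$
Letting $K\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arm}]
The first statement in \eqref{goal} is part of Proposition \ref{prop:cutoff}. By that proposition and Proposition \ref{prop:window}, the upper and lower limits of $\eps^{-d/2}\P(\sA)$ are both within $Ce^{-cM^3}$ of $c_M\Psi_m(\bx)$, where $c$ and $C$ do not depend on $M$. Hence the two limits agree, and $c_M$ converges to a finite constant $\kappa_m$ as $M\to\infty$. Since $\kappa_m\ge\inf_Mc_M>0$, this proves the second statement in \eqref{goal}.
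\end{proof}

\end{document}
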